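\documentclass[prd,aps,onecolumn,nofootinbib,notitlepage,10pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Exact entanglement and critical distance for smeared field operators\\ in the massive Klein-Gordon vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The vacuum of a quantum field is entangled between spacelike separated regions, and the simplest observables that can reveal this are smeared field and momentum operators. For a massive field, the best smearing profiles and the entanglement they reveal have been known only from numerical work. Here we determine both exactly for the Klein-Gordon field of mass $m$ and two half-spaces at distance $D$. In one space dimension, the symplectic eigenvalues that carry the negativity are $(1-\kappa_n^2)^{1/2}$, where $\kappa_n$ are the eigenvalues of an explicit integral operator $T$. The optimal profiles are given by Mathieu functions, and the logarithmic negativity is the Painlev\'e~III expression $-\frac12\ln\det(1-T^2)$. At large distance this is twice the value predicted by the replica method. In any dimension we obtain the sharp bound on two-mode entanglement and the negativity per unit area. We then consider modes whose field and momentum share one profile. We prove that they have a critical distance, the same in every dimension, beyond which no choice of profiles gives entanglement. It solves an explicit eigenvalue equation and lies between $0.9$ and $1$ Compton wavelength.
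\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Entanglement is a resource for quantum communication and a diagnostic of many-body states. In quantum field theory, where subsystems are regions of space, it is present already in the vacuum. The Reeh-Schlieder theorem implies that spacelike separated regions share distillable entanglement at any distance \cite{verch}, and suitably coupled detectors can extract some of it \cite{reznik}. In massive theories, several entanglement measures are known to decay exponentially with the distance \cite{hollands}. These results do not say exactly how much entanglement there is, or which observables carry it.

Zych, Costa, Kofler and Brukner \cite{zych} approached this question by selecting one bosonic mode in each region, smearing the field and its conjugate momentum with a common profile. They proved that any \emph{fixed} pair of such modes with equal variances becomes separable at a finite distance, which may depend on the profiles. From numerical results for a harmonic chain they inferred that mirror-symmetric profiles are optimal, and that in one dimension \emph{all} profiles give separable modes beyond roughly one Compton wavelength. Many other families of profiles were later found to give separable modes in higher dimensions \cite{agullo}.

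The optimal modes have since been studied numerically. Following lattice computations of the negativity \cite{marcovitch,spheres}, Klco, Beck and Savage showed that it is concentrated in pairs of modes, called negativity cores \cite{cores}. Gao and Klco used these to exhibit two-mode entanglement at all distances \cite{gao}. They observed that reaching beyond the Compton wavelength calls for different profiles for field and momentum. The most entangled modes of two balls in the massless vacuum were computed numerically in \cite{perche}.

Exact results are recent and concern the massless field in one dimension. Arias \emph{et al.} obtained the negativity of two intervals \cite{arias}, and Pye, Hingane and Jonsson obtained it together with the cores \cite{pye}. For the massive field, the replica method gives a large-distance formula for two half-lines \cite{bcd} and a form factor series \cite{bianchini}. Both depend on a prescription for continuing in the number of replicas, and neither identifies the modes.

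In this paper we solve the massive problem for two half-spaces, directly in the continuum and without replicas. For independent profiles we find the largest entanglement available to any number of modes, and the modes that attain it. The result corrects the large-distance formula of \cite{bcd} for the free boson by a factor of two. For equal profiles we prove both numerical inferences of \cite{zych}, in every dimension, and characterize the critical distance exactly.

Section~\ref{sec:criteria} puts the separability criterion in variational form. Section~\ref{sec:collective} defines the collective operators and represents their correlations in rapidity space. Independent profiles are treated in Sec.~\ref{sec:general} and equal profiles in Sec.~\ref{sec:equal}. We conclude in Sec.~\ref{sec:conclusion}.

\section{Separability criteria}\label{sec:criteria}

Consider finitely many bosonic modes, divided between parties $A$ and $B$, in a centered Gaussian state. We set $\hbar=c=1$. Linear observables $\hat R(w)$ are labeled by vectors $w=v+u$ of a real space $V=V_A\oplus V_B$. Their correlations and commutators define two forms,
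\begin{equation}
\mu(w,w')=\bra\{\hat R(w),\hat R(w')\}\ket,\qquad [\hat R(w),\hat R(w')]=i\sigma(w,w').
\end{equation}
The form $\sigma$ is nondegenerate on $V_A$ and on $V_B$, and vanishes between them. We extend both forms to complex vectors, antilinearly in the first argument. We write $\mu[w]=\mu(w,w)$, and likewise $C[a]=\bra a,Ca\ket$ for the quadratic form of an operator $C$.

Partial transposition reverses the relative sign of the two local symplectic forms. We therefore introduce the Hermitian form
\begin{equation}
\tau[v+u]=i\sigma[v]-i\sigma[u].
\end{equation}
Its eigenvalues relative to $\mu$ are $\pm1/\tilde\nu_j$, where $\tilde\nu_0\le\tilde\nu_1\le\dots$ are the symplectic eigenvalues of the partially transposed state. The logarithmic negativity is \cite{vidal}
\begin{equation}
E_{\mathcal N}=-\sum_{\tilde\nu_j<1}\ln\tilde\nu_j .
\end{equation}
With one mode on each side, the state is entangled if and only if $\tilde\nu_0<1$ \cite{simon}. In this case we use the degree of entanglement
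\begin{equation}
\varepsilon=1-\tilde\nu_0^2,
\end{equation}
which coincides with the measure of \cite{zych} for mirror-symmetric modes.

The \emph{index} of a Hermitian form is the largest dimension of a subspace on which it is negative definite. For $\nu>0$, the form $\mu-\nu\tau$ has eigenvalues $1\mp\nu/\tilde\nu_j$ relative to $\mu$. Hence
\begin{equation}\label{index}
\#\{j:\tilde\nu_j<\nu\}=\text{index of }\mu-\nu\tau\text{ on the complexification of }V .
\end{equation}
The index cannot decrease when the space is enlarged, so one computation on the space of all profiles will bound every choice of modes.

\section{Collective operators}\label{sec:collective}

Let $\hat\phi,\hat\pi$ be the Klein-Gordon field of mass $m>0$ in $d$ space dimensions and its conjugate momentum, at a fixed time. A pair of real profiles $w=(f,g)$ defines the collective operator
\begin{equation}
\hat R(w)=\int d^dx\,\big(f\hat\phi+g\hat\pi\big).
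\end{equation}
With $\omega=\sqrt{m^2-\nabla^2}$, the vacuum gives
\begin{equation}\label{forms}
\mu(w,w')=\bra f,\omega^{-1}f'\ket+\bra g,\omega g'\ket,\qquad
\sigma(w,w')=\bra f,g'\ket-\bra g,f'\ket .
\end{equation}

\subparagraph{Conditions on the profiles.}
The regions are $A=\{x_1<-D/2\}$ and $B=\{x_1>D/2\}$, and we put
\begin{equation}
t=mD>0 .
\end{equation}
Any two convex regions at distance $D$ lie in such a pair of half-spaces, so all our upper bounds apply to them. The allowed profiles form the spaces $\mathcal S_A$ and $\mathcal S_B$, the closures in the norm $\mu$ of the smooth pairs with compact support in $A$ and in $B$. These spaces contain every pair of finite variance supported in the closed half-space, as one sees by translating, mollifying and cutting off.

A \emph{system of modes} is a choice of finite-dimensional subspaces $V_A\subset\mathcal S_A$ and $V_B\subset\mathcal S_B$ on which $\sigma$ is nondegenerate. Its reduced state is Gaussian. The $\tilde\nu_j$ depend continuously on the profiles, so restricting to smooth compactly supported profiles changes none of the suprema below. We define the logarithmic negativity between $A$ and $B$ as the supremum of $E_{\mathcal N}$ over all systems of modes.

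\subparagraph{Rapidity representation.}
Let $d=1$, and measure lengths in Compton wavelengths, so that $m=1$. In either region let $x>0$ be the distance from the edge, and let $F(s)=\int_0^\infty dx\,e^{-sx}f(x)$ and $G(s)$ be the Laplace transforms of $f$ and $g$. To $u\in\mathcal S_B$ and $v\in\mathcal S_A$ we assign functions of $\theta\in\mathbb R$,
\begin{equation}\label{ab}
a(\theta)=\frac{F_B(\cosh\theta)+\sinh\theta\,G_B(\cosh\theta)}{\sqrt{2\pi}},\qquad
b(\theta)=\frac{F_A(\cosh\theta)-\sinh\theta\,G_A(\cosh\theta)}{\sqrt{2\pi}} .
\end{equation}
They are one-particle wave functions continued by $\pi/2$ in imaginary rapidity, a device familiar from the modular theory of wedges \cite{bw,bl}. On $L^2(\mathbb R,d\theta)$ define
\begin{equation}
p=-i\partial_\theta,\qquad C=\cosh\pi p,\qquad S=\sinh\pi p,\qquad W=e^{-t\cosh\theta},
\end{equation}
and let $\mathcal H$ be the Hilbert space of functions with finite squared norm $C[a]$.

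We claim that \emph{the maps \eqref{ab} are bijections from the complexified spaces $\mathcal S_B$ and $\mathcal S_A$ onto $\mathcal H$, that real profiles correspond to real functions, and that}
\begin{equation}\label{rep}
\mu[v+u]=C[a]+C[b]+2\,\mathrm{Re}\bra b,Wa\ket,\qquad \tau[v+u]=S[a]+S[b].
\end{equation}

Take first smooth compactly supported profiles. Then $a$ is entire and decays rapidly in the strip $|\mathrm{Im}\,\theta|\le\pi/2$, so that $a(\theta\pm i\pi/2)=(e^{\mp\pi p/2}a)(\theta)$. The substitution $k=\pm\sinh\theta$ gives
\begin{equation}
\bra a,e^{\mp\pi p}a\ket=\int\frac{dk}{2\pi\omega}\,|F_B(ik)\pm i\omega G_B(ik)|^2=\mu[u]\pm i\sigma[u].
\end{equation}
Thus $C[a]=\mu[u]$ and $S[a]=-i\sigma[u]$. The opposite sign in the definition of $b$ gives $C[b]=\mu[v]$ and $S[b]=i\sigma[v]$.

Between points at distance $\ell>0$, the kernels of $\omega^{-1}$ and of $\omega=(1-\partial^2)\omega^{-1}$ are
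\begin{equation}\label{kernels}
\frac{K_0(\ell)}{\pi}=\int_{-\infty}^{\infty}\frac{d\theta}{2\pi}\,e^{-\ell\cosh\theta}
\qquad\text{and}\qquad
-\int_{-\infty}^{\infty}\frac{d\theta}{2\pi}\,\sinh^2\theta\,e^{-\ell\cosh\theta},
\end{equation}
where $K_\alpha$ denotes the modified Bessel function. Setting $\ell=t+x_A+x_B$ yields $\mu(v,u)=\bra b,Wa\ket$, because the terms odd in $\theta$ integrate to zero. This proves \eqref{rep}. It extends to all allowed profiles by continuity. So does \eqref{ab}, since $F(s)$ and $G(s)$ are continuous functionals for each $s\ge1$.

The map $u\mapsto a$ is an isometry, so it remains to show that its range is dense. For real $\eta$, the profiles $f=\partial_\eta(\sinh\eta\,e^{-x\cosh\eta})$ and $g=\partial_\eta e^{-x\cosh\eta}$ are allowed, and they give
\begin{equation}
\sqrt{2\pi}\,a(\theta)=\partial_\eta\frac{\sinh\eta+\sinh\theta}{\cosh\eta+\cosh\theta}=\frac12\sech^2\frac{\theta+\eta}{2}.
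\end{equation}
These are all the translates of a function whose Fourier transform is proportional to $p/\sinh\pi p$. If $h\in\mathcal H$ is orthogonal to them, the integrable function $\overline{\hat h(p)}\,p\coth\pi p$ has vanishing Fourier transform, so $h=0$. The same argument applies to $A$. The statement on reality follows by separating the even and odd parts of \eqref{ab}.

\subparagraph{An integral operator.}
The operator $C^{-1}$ is convolution with $(2\pi)^{-1}\sech(\theta/2)$. For an even, strictly positive, bounded and integrable weight $U(\theta)$ define
\begin{equation}\label{T}
T_U=U^{1/2}C^{-1}U^{1/2},\qquad
T_U(\theta,\theta')=\frac{\sqrt{U(\theta)U(\theta')}}{2\pi\cosh\frac{\theta-\theta'}2}.
\end{equation}
It is positive, injective and of trace class, since $C^{-1/2}U^{1/2}$ is an injective Hilbert-Schmidt operator. It has the same eigenvalues as $C^{-1/2}UC^{-1/2}$, so they increase with $U$. Its kernel is strictly positive, so the largest eigenvalue is simple and has a positive, even eigenfunction \cite{reed}.

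We write $T=T_W$, with eigenvalues $\kappa_0>\kappa_1\ge\dots>0$ and real orthonormal eigenfunctions $\psi_n$. Note that $\kappa_0\le e^{-t}<1$ and $\Tr T=K_0(t)/\pi$.

\section{Results for independent profiles}\label{sec:general}

Our first result is the following. \emph{In one dimension, every system of modes satisfies}
\begin{equation}\label{main1}
\tilde\nu_n\ \ge\ \nu_n:=\sqrt{1-\kappa_n^2},\qquad n=0,1,\dots
\end{equation}
\emph{For every $N$ there is a system with $N$ modes on each side for which equality holds for all $n<N$. Consequently, the largest two-mode entanglement and the logarithmic negativity between the half-lines are}
\begin{equation}\label{main2}
\varepsilon_{\max}=\kappa_0^2,\qquad \mathcal E(t)=-\frac12\ln\det\big(1-T^2\big).
\end{equation}

\subparagraph{Bound for all modes.}
Fix $0<\nu<1$, and write $\nu=\tanh\pi q$ and $\kappa=\sqrt{1-\nu^2}=\sech\pi q$. In terms of $c_\pm=(a\pm b)/\sqrt2$, Eq.~\eqref{rep} becomes
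\begin{equation}\label{split}
(\mu-\nu\tau)[v+u]=(C-\nu S+W)[c_+]+(C-\nu S-W)[c_-].
\end{equation}
The central observation is that
\begin{equation}\label{gauge}
C-\nu S=\kappa\cosh\pi(p-q)=e^{iq\theta}\,\kappa C\,e^{-iq\theta},
\end{equation}
while multiplication by $e^{iq\theta}$ maps $\mathcal H$ onto itself and commutes with $W$.

The first term of \eqref{split} is therefore nonnegative, and the second has the same index as $\kappa C-W$. This index is the number of eigenvalues of $C^{-1/2}WC^{-1/2}$ above $\kappa$, which is the number of $n$ with $\nu_n<\nu$. By \eqref{index}, any system of modes obeys
\begin{equation}
\#\{j:\tilde\nu_j<\nu\}\le\#\{j:\nu_j<\nu\}.
\end{equation}
At $\nu=\nu_n$ the right-hand side is at most $n$. This proves \eqref{main1}.

\subparagraph{Optimal profiles.}
Define $q_n>0$ by $\cosh\pi q_n=1/\kappa_n$, and put
\begin{equation}\label{chi}
\chi_n=W^{-1/2}\psi_n=\kappa_n^{-1}C^{-1}W^{1/2}\psi_n\in\mathcal H,\qquad c_n=e^{iq_n\theta}\chi_n .
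\end{equation}
Then $\kappa_nC\chi_n=W\chi_n$. Equation \eqref{gauge} and complex conjugation give
\begin{equation}
(C-W)c_n=\nu_nSc_n,\qquad (C-W)\bar c_n=-\nu_nS\bar c_n .
\end{equation}
The form $C-W$ is positive definite, and solutions with different eigenvalues are orthogonal with respect to it. Functions $c_n$ with equal $\nu_n$ share the same $q_n$, so they are linearly independent too. Hence the $c_n$ and $\bar c_n$ with $n<N$ span a space of dimension $2N$, on which $S$ has the nonzero eigenvalues $\pm1/\nu_n$ relative to $C-W$.

This space is invariant under conjugation. Through \eqref{ab}, its real elements therefore define $N$ modes in $B$ and $N$ modes in $A$. By \eqref{split}, the numbers $\nu_0,\dots,\nu_{N-1}$ occur among the $\tilde\nu_j$ of this system. Together with \eqref{main1} this proves the claimed equality, and $N\to\infty$ gives \eqref{main2}.

The best single mode in $B$ has a simple form. Since $\chi_0$ is even, $\mathrm{Re}\,c_0$ is even and describes a field observable $\hat Q_B=\int f\hat\phi$. Similarly $\mathrm{Im}\,c_0$ is odd and describes $\hat P_B=\int g\hat\pi$. Their commutator is fixed by $2\bra f,g\ket=S[c_0]=\sinh(\pi q_0)\,C[\chi_0]=\nu_0/\kappa_0^2$. After normalizing to $[\hat Q_B,\hat P_B]=i$, we obtain
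\begin{equation}\label{optimal}
F(\cosh\theta)+i\sinh\theta\,G(\cosh\theta)=2\kappa_0\sqrt{\frac{\pi}{\nu_0}}\;e^{iq_0\theta+\frac t2\cosh\theta}\,\psi_0(\theta).
\end{equation}
The mode in $A$ is the mirror image.

The $\psi_n$ are modified Mathieu functions, because $T$ commutes with
\begin{equation}
\mathcal L=-\partial_\theta^2+\frac{t^2}{4}\sinh^2\theta .
\end{equation}
This commutation was noted in \cite{francois}. To check it, let $j(\theta)=\sech(\theta/2)$. Then $(\mathcal L_\theta-\mathcal L_{\theta'})T(\theta,\theta')$ is proportional to
\begin{equation}
2(\sinh\theta+\sinh\theta')\,j'(\theta-\theta')+(\cosh\theta-\cosh\theta')\,j(\theta-\theta')=0 .
\end{equation}
The spectrum of $\mathcal L$ is discrete and simple, so its eigenfunctions diagonalize $T$. The positive function $\psi_0$ in \eqref{optimal} is its ground state.

Little is lost by confining these profiles to a finite length $L$. By \eqref{chi}, $\chi_0$ is analytic for $|\mathrm{Im}\,\theta|<\pi$ and is $O(e^{-|\mathrm{Re}\,\theta|/2})$ in closed substrips. For any $0<\delta<1$, the transforms are thus analytic in $\mathrm{Re}\,s\ge-\delta$, with $F=O(|s|^{-1/2})$ and $G=O(|s|^{-3/2})$ at infinity. It follows that $(e^{\delta x}f,e^{\delta x}g)$ has finite norm $\mu$. At fixed $D$, a smooth cutoff at $x=L$ therefore lowers $\varepsilon$ by only $O(e^{-\delta mL})$.

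\subparagraph{An explicit example.}
Nearly optimal profiles can be written directly in position space. Replace $\chi_0$ by $\chi=\sech(\theta/2)$, for which $C[\chi]=2\pi$, and define $q>0$ by
\begin{equation}
\sech\pi q=\kappa_*:=\frac{W[\chi]}{C[\chi]}=\frac2\pi\int_0^\infty d\theta\,\frac{e^{-t\cosh\theta}}{1+\cosh\theta}.
\end{equation}
With $\nu=\tanh\pi q$, the form \eqref{split} vanishes at $c_+=0$, $c_-=e^{iq\theta}\chi$. The corresponding mirror pair thus has $\varepsilon\ge\kappa_*^2>0$ at every distance. The standard transform
\begin{equation}
\int_0^\infty dx\,e^{-x\cosh\theta}K_\alpha(x)=\frac{\pi\sinh\alpha\theta}{\sin\pi\alpha\,\sinh\theta},\qquad|\mathrm{Re}\,\alpha|<1,
\end{equation}
identifies its profiles as
\begin{equation}\label{bessel}
f(x)\propto\mathrm{Re}\,K_{\frac12+iq}(x),\qquad
g(x)\propto\int_0^xdy\,e^{y-x}\,\mathrm{Im}\,K_{\frac12+iq}(y).
\end{equation}
We have $\kappa_*\le\kappa_0\le\Tr T$. Bounding $\kappa_*$ by the Cauchy-Schwarz inequality gives
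\begin{equation}\label{twosided}
\frac{2K_0(t)}{K_0(t)+K_1(t)}\,\frac{K_0(t)}\pi\le\kappa_*\le\kappa_0\le\frac{K_0(t)}\pi .
\end{equation}
As $t\to\infty$, the profiles \eqref{bessel} are therefore asymptotically optimal, and $\varepsilon_{\max}\sim e^{-2t}/(2\pi t)$. Near the edge they oscillate in $\ln x$ with frequency $q\sim mD/\pi$. This is the massive counterpart of the link between large separations and short wavelengths found in \cite{spheres,pye}.

\subparagraph{Higher dimensions.}
Take the Fourier transform along the edges of the half-spaces. The forms \eqref{forms} become integrals, over the transverse momentum $\vec k$, of the one-dimensional forms with mass $m_k=(m^2+\vec k^2)^{1/2}$. Since $\kappa_0$ decreases with $t$, the form $\mu-\nu_0(mD)\,\tau$ is nonnegative for every $\vec k$. Hence $\varepsilon\le\kappa_0(mD)^2$.

Conversely, multiply smooth one-dimensional profiles by $R^{(1-d)/2}h(\vec x_\perp/R)$, where $h$ is real, smooth, normalized and compactly supported. The commutators are unchanged. As $R\to\infty$, the correlations tend to their one-dimensional values by dominated convergence. Therefore
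\begin{equation}\label{alld}
\sup\varepsilon=\kappa_0(mD)^2\qquad\text{in every dimension.}
\end{equation}

If the transverse directions form a periodic box, a real Fourier basis splits the field into independent one-dimensional fields. Indices add under direct sums, and the optimal modes of different summands are uncorrelated. The logarithmic negativity is then exactly $\sum_{\vec k}\mathcal E(m_kD)$. As $\mathcal E$ is continuous and decays exponentially, the negativity per unit area of a large box converges to
\begin{equation}\label{area}
\int\frac{d^{d-1}k}{(2\pi)^{d-1}}\;\mathcal E\Big(D\sqrt{m^2+\vec k^2}\Big).
\end{equation}

\subparagraph{Dependence on the separation.}
The operator $T$ also occurs in the scaling limit of the two-dimensional Ising model, from which we quote two results. First \cite{mtw,tw}, the function $\Theta(t)=\ln\det(1+T)-\ln\det(1-T)$ is the Painlev\'e~III transcendent specified by
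\begin{equation}
\Theta''+\frac{\Theta'}t=\frac12\sinh2\Theta,\qquad\Theta\sim\frac2\pi K_0(t)\quad(t\to\infty),
\end{equation}
and $(\partial_t^2+t^{-1}\partial_t)\ln\det(1-T^2)=-\sinh^2\Theta$. It follows that
\begin{equation}\label{painleve}
\mathcal E(t)=\frac14\int_t^\infty dy\,y\left[\Theta'(y)^2-\sinh^2\Theta(y)\right],
\end{equation}
because both sides vanish at infinity and have radial Laplacian $\frac12\sinh^2\Theta$.

Second, as $t\to0$ one has $e^{-\Theta}\sim\frac t2(\ln\frac8t-\gamma)$, with $\gamma$ Euler's constant \cite{mtw}. In the same limit the Ising scaling function, which by \eqref{painleve} equals $e^{-\mathcal E}\cosh(\Theta/2)$, is asymptotic to $2^{-1/6}e^{3\zeta'(-1)}t^{-1/4}$ \cite{tracy}. Thus
\begin{equation}\label{short}
\mathcal E(t)=\frac14\ln\frac1t-\frac12\ln\Big(\ln\frac8t-\gamma\Big)-\frac{\ln2}3-3\zeta'(-1)+o(1).
\end{equation}
The coefficient $\frac14$ and the double logarithm are those expected from conformal field theory for a noncompact boson \cite{cct}.

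At large distance, \eqref{main2} gives $\mathcal E=\frac12\Tr T^2+O(e^{-4t})$, where
\begin{equation}
\Tr T^2=\frac1{2\pi^2}\int_{-\infty}^\infty dy\,\frac{K_0(2t\cosh\frac y2)}{\cosh^2\frac y2}.
\end{equation}
The radial Laplacian of this expression is $4K_0(t)^2/\pi^2$. Integrating from infinity, we find
\begin{equation}\label{long}
\mathcal E(t)=\frac{t}{\pi^2}\left[tK_0(t)^2+K_0(t)K_1(t)-tK_1(t)^2\right]+O(e^{-4t}).
\end{equation}

Equation \eqref{long} is twice the replica prediction, Eq.~(14) of \cite{bcd}. The spectrum suggests the origin of the difference. A mode with eigenvalue $\nu=\sqrt{1-\kappa^2}$ contributes
\begin{equation}
-\ln\left[\Big(\frac{1+\nu}2\Big)^n-\Big(\frac{1-\nu}2\Big)^n\right]=n\frac{\kappa^2}4+\Big(\frac{\kappa^2}4\Big)^n+O(\kappa^4),\qquad n\ge1,
\end{equation}
to the logarithm of the $n$th absolute moment of the partially transposed state. The first term, summed over the modes and continued to $n=1$, is exactly the result of \cite{bcd}. The second term is of higher order for every even $n$, but it equals the first at $n=1$. It is lost if the large-distance expansion is truncated before continuing in $n$. Our derivation of \eqref{long} does not rely on this interpretation.

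\section{Results for equal profiles}\label{sec:equal}

We now turn to the modes of \cite{zych},
\begin{equation}\label{equal}
\hat Q_i=\int d^dx\,g_i\hat\phi,\qquad\hat P_i=\int d^dx\,g_i\hat\pi,\qquad\|g_i\|=1,\qquad i=A,B .
\end{equation}
The real profiles $g_A$ and $g_B$ need not be related to each other. Define the weight
\begin{equation}\label{weight}
U_t(\theta)=\exp\left(-t\cosh\theta+\frac4\pi\int_{|\theta|}^\infty\frac{y\,dy}{\cosh y}\right).
\end{equation}
Our second result is the following. \emph{The equation $\|T_{U_t}\|=1$ has a unique solution $t_c$, and}
\begin{equation}\label{tc}
0.9<t_c<1 .
\end{equation}
\emph{In any dimension, all pairs of modes \eqref{equal} are separable if $mD\ge t_c$. If $mD<t_c$, there is an entangled pair with smooth, compactly supported, mirror-symmetric profiles.}

\subparagraph{Mirror symmetry.}
Let $g^r$ be the reflection of $g$ in the plane $x_1=0$. For $g$ supported in one of the half-spaces, put
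\begin{equation}
X[g]=\bra g,\omega^{-1}g\ket-\bra g^r,\omega^{-1}g\ket,\qquad
Y[g]=\bra g,\omega g\ket+\bra g^r,\omega g\ket .
\end{equation}
Both are positive, being half the forms of $\omega^{-1}$ on $g-g^r$ and of $\omega$ on $g+g^r$.

By \eqref{kernels}, applied at each transverse momentum, $\bra g^r,\omega^{-1}g\ket$ and $-\bra g^r,\omega g\ket$ are nonnegative forms. We may thus bound the correlations between $A$ and $B$ by the Cauchy-Schwarz inequality for these forms. For $w=(\sum_i\alpha_ig_i,\sum_i\alpha_i'g_i)$ with complex coefficients, this gives the first of the inequalities
\begin{equation}
\mu[w]\ge\sum_i\Big(|\alpha_i|^2X[g_i]+|\alpha_i'|^2Y[g_i]\Big),\qquad
\tau[w]\le2\sum_i|\alpha_i\alpha_i'| ,
\end{equation}
and the second follows from \eqref{forms}. Hence $\tilde\nu_0^2\ge\min_iX[g_i]Y[g_i]$.

For a mirror pair $(g^r,g)$, the vectors $w=(\lambda(g-g^r),i(g+g^r))$ with $\lambda>0$ have $\mu[w]=2\lambda^2X+2Y$ and $\tau[w]=4\lambda$. Minimizing the ratio shows that $\tilde\nu_0^2=X[g]Y[g]$. So any pair of profiles is matched or outperformed by one of its members together with its mirror image. In particular, all pairs are separable if and only if
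\begin{equation}\label{sep}
\lambda^2X[g]+Y[g]\ge2\lambda\|g\|^2\qquad\text{for all }\lambda>0\text{ and all }g .
\end{equation}
By continuity it suffices to test smooth compactly supported $g$. We may also allow complex $g$, since the forms are real and symmetric.

It is enough to treat $d=1$. If \eqref{sep} holds there for all $mD\ge t_c$, it holds at each transverse momentum, because $m_k\ge m$. A violation in $d=1$ extends to any $d$ by the wide transverse profiles used for \eqref{alld}.

\subparagraph{Reduction to an eigenvalue problem.}
Set $d=m=1$ and $Z(s)=s^2+\lambda^2-1$. In integrals over $\theta$ we write $s=\cosh\theta$. By \eqref{kernels}, condition \eqref{sep} reads
\begin{equation}\label{star}
\int_{-\infty}^\infty\frac{d\theta}{2\pi}\,e^{-ts}Z(s)|G(s)|^2\le\int_{-\infty}^\infty\frac{dk}{2\pi}\,\frac{(\omega-\lambda)^2}{\omega}|G(ik)|^2 .
\end{equation}
Since $\omega\ge1$, the inequality for $\lambda=1$ implies it for all $\lambda<1$. We may assume $\lambda=\cosh\beta\ge1$, with $\beta\ge0$.

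We factorize the weight on the right by the Wiener-Hopf method. For $\mathrm{Re}\,s>0$ let
\begin{equation}\label{Lambda}
\Lambda(s)=\frac2\pi\int_0^\infty dk\,\frac{s}{s^2+k^2}\ln\left|\frac{\omega+\lambda}{\omega-\lambda}\right|,\qquad
\Omega(s)=\left(\frac{Z(s)\,e^{-\Lambda(s)}}{1+s}\right)^{1/2}.
\end{equation}
The real part of $\Lambda$ is the Poisson integral of the nonnegative logarithm in \eqref{Lambda}. Hence $|\Omega(ik)|^2=(\omega-\lambda)^2/\omega$, and $\Omega/(1+s)$ is a bounded outer function of the right half-plane. Thus $H=\Omega G$ is the Laplace transform of some $h\in L^2(0,\infty)$, and the right-hand side of \eqref{star} equals $\|h\|^2$.

These $h$ are dense in $L^2(0,\infty)$. Indeed, $(1+s)G$ is the transform of $g+g'$. Such functions are dense, because a function orthogonal to all of them is a multiple of $e^x$. Multiplication by a bounded outer function has dense range in the Hardy space, by the Beurling-Lax theorem \cite{hoffman}.

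The left-hand side of \eqref{star} is $\|Jh\|^2$, where
\begin{equation}
(Jh)(\theta)=\sqrt{\frac{(1+s)\,U(\theta)}{2\pi}}\;H(s),\qquad U=e^{-ts+\Lambda(s)} .
\end{equation}
The kernel of $JJ^\dagger$ is
\begin{equation}\label{JJ}
\frac{\sqrt{U(\theta)U(\theta')}}{2\pi}\,\frac{\sqrt{(1+s)(1+s')}}{s+s'}
=\frac{\sqrt{U(\theta)U(\theta')}}{4\pi}\left(\sech\frac{\theta-\theta'}2+\sech\frac{\theta+\theta'}2\right).
\end{equation}
This is $T_U$ times the projection onto even functions, which include its leading eigenfunction. We conclude that \eqref{star} holds for all $g$ if and only if
\begin{equation}
r(t,\lambda):=\|T_U\|\le1 .
\end{equation}
The function $r$ is continuous in $t$. Since $s\ge1$, it satisfies
\begin{equation}\label{mono}
r(t,\lambda)\ge e^{t'-t}\,r(t',\lambda)\qquad\text{for }t<t' .
\end{equation}

We shall need the derivatives of $\Lambda$. Differentiate \eqref{Lambda}, and in the case of $\partial_s$ integrate by parts using $\partial_s\frac{s}{s^2+k^2}=-\partial_k\frac{k}{s^2+k^2}$. With $k=\sinh\xi$, this gives the principal values
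\begin{equation}
\partial_\lambda\Lambda=\frac{4s}\pi\,\mathrm P\!\!\int_0^\infty\!\frac{(1+k^2)\,d\xi}{(k^2+s^2)(k^2-\sinh^2\beta)},\qquad
\partial_s\Lambda=-\frac{4\lambda}\pi\,\mathrm P\!\!\int_0^\infty\!\frac{k^2\,d\xi}{(k^2+s^2)(k^2-\sinh^2\beta)} .
\end{equation}
Partial fractions reduce them to two integrals that are elementary in the variable $\tanh\xi$,
\begin{equation}
\int_0^\infty\frac{d\xi}{k^2+s^2}=\frac{2\theta}{\sinh2\theta},\qquad
\mathrm P\!\!\int_0^\infty\frac{d\xi}{k^2-\sinh^2\beta}=-\frac{2\beta}{\sinh2\beta}.
\end{equation}
The result, which extends to $\beta=0$ by continuity, is
\begin{equation}\label{derivs}
\partial_\lambda\Lambda=\frac{4s}{\pi Z}\,(\theta\tanh\theta-\beta\coth\beta),\qquad
\partial_s\Lambda=\frac{4\lambda}{\pi Z}\,(\beta\tanh\beta-\theta\coth\theta).
\end{equation}
At $\lambda=1$ we have $d\Lambda/d\theta=-4\theta/(\pi\cosh\theta)$, and $\Lambda\to0$ as $s\to\infty$. So at $\lambda=1$ the weight $U$ is the function $U_t$ of \eqref{weight}.

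\subparagraph{The optimal value of $\lambda$.}
We show that $r(t,\lambda)\le r(t,1)$ whenever $t\ge0.9$ and $\lambda\ge1$.

Use $\theta\coth\theta\ge1$ and $\beta\tanh\beta\le\ln2\lambda\le\frac32+\frac\lambda6$ in \eqref{derivs}. This gives $Z\partial_s\Lambda\le\frac{2\lambda}\pi+\frac{2\lambda^2}{3\pi}$. Since $Z\ge\lambda^2\ge1$, $\partial_sZ\ge2$ and $\frac{2\lambda}\pi-2\le\frac{\lambda^2}{2\pi^2}$, we obtain
\begin{equation}\label{slopes}
\partial_s\Lambda\le\frac8{3\pi}<0.9,\qquad
\partial_s(\Lambda-\ln Z)\le\frac2{3\pi}+\frac1{2\pi^2}<0.3 .
\end{equation}

By the first bound, $U$ decreases with $|\theta|$. Nonnegative even functions that are nonincreasing in $|\theta|$ are stable under products and convolutions, so $T_U$ preserves this class. Its normalized leading eigenfunction $\psi$ is the limit of the normalized iterates $T_U^nU^{1/2}$ and therefore belongs to the class. So does $\chi=U^{-1/2}\psi=r^{-1}C^{-1}U^{1/2}\psi$.

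The eigenvalue $r$ is simple and $\partial_\lambda\Lambda$ is bounded in $\theta$. First-order perturbation theory gives
\begin{equation}\label{hf}
\frac{\partial_\lambda r}{r}=\int_{-\infty}^\infty d\theta\,\psi^2\,\partial_\lambda\Lambda
=\frac8\pi\int_0^\infty d\theta\,\rho(\theta)\,(\theta\tanh\theta-\beta\coth\beta),\qquad
\rho=\chi^2\,\frac{s\,e^{\Lambda-ts}}{Z}.
\end{equation}
By the second bound in \eqref{slopes}, $\rho$ equals $s\,e^{-0.6s}$ times a nonincreasing function of $\theta>0$. Since $\theta\tanh\theta$ is increasing, Chebyshev's integral inequality yields
\begin{equation}
\frac{\int_0^\infty d\theta\,\rho\,\theta\tanh\theta}{\int_0^\infty d\theta\,\rho}
\le\frac{\int_0^\infty d\theta\,\theta\sinh\theta\,e^{-0.6s}}{\int_0^\infty d\theta\,s\,e^{-0.6s}}
=\frac{K_0(0.6)}{0.6\,K_1(0.6)}<1 .
\end{equation}
The last step uses the tabulated values $K_0(0.6)=0.7775\ldots$ and $K_1(0.6)=1.3028\ldots$ \cite{as}. As $\beta\coth\beta\ge1$, the derivative \eqref{hf} is negative, which proves the claim.

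\subparagraph{Bounds on the critical distance.}
It remains to locate the solution of $r(t,1)=1$. Put $\lambda=1$, $z=1/s$ and $I_n=\int_0^\infty d\theta\,z^ne^{-s}$. Then $I_0=K_0(1)$ and $I_1=\int_1^\infty dy\,K_0(y)$. Integration by parts gives $I_2=K_1(1)-I_1$ and $2I_3=I_0+I_1-I_2$. From the tables \cite{as}, to within $10^{-5}$,
\begin{equation}
I_0=0.42102,\qquad I_1=0.32829,\qquad I_2=0.27362,\qquad I_3=0.23785 .
\end{equation}
Moreover $\Lambda(1)=8\mathcal G/\pi$, where $\mathcal G=0.915965\ldots$ is Catalan's constant. Hence $M:=e^{\Lambda(1)}/\pi$ lies between $3.279$ and $3.280$.

Comparing power series shows that $3/(2+s)\le\theta/\sinh\theta\le1$. Inserting this in $\partial_s\Lambda=-4\theta/(\pi s\sinh\theta)$ and integrating, we find
\begin{equation}\label{sandwich}
z^{4/\pi}\le e^{\Lambda(s)-\Lambda(1)}\le y^{6/\pi}\le y^{1.9}\le0.1\,y+0.9\,y^2,\qquad y=\frac{1+2z}3\le1 .
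\end{equation}
The trace of \eqref{JJ} now gives the upper bound
\begin{equation}\label{upper}
r(1,1)\le\frac1\pi\int_0^\infty d\theta\,\frac{1+z}2\,e^{\Lambda-s}\le M\,\frac{2I_0+9I_1+13I_2+6I_3}{30}<0.97 .
\end{equation}

For a lower bound take the unit vector $h=\sqrt2e^{-x}$. We use the first inequality of \eqref{sandwich}, together with $2/(1+z)\ge e^{(1-z)/2}$, $s\le e^{s-1}$ and $e^x\ge1+x$:
\begin{align}
r(1,1)\ge\|Jh\|^2&\ge M\int_0^\infty d\theta\,z^2e^{-s}\,\frac{2}{1+z}\,s^{1-4/\pi}\nonumber\\
&\ge M\left[I_2+\frac{I_2-I_3}2-\Big(\frac4\pi-1\Big)(I_1-I_2)\right]>0.906 .
\end{align}
Since $e^{-0.1}<0.905$, Eq.~\eqref{mono} implies $r(0.9,1)>1$. With \eqref{upper} and the strict monotonicity of $r$ in $t$, this proves that $t_c$ exists, is unique and satisfies \eqref{tc}.

To sum up, for $t\ge t_c$ we have $r(t,\lambda)\le r(t,1)\le1$ for all $\lambda\ge1$, so every pair \eqref{equal} is separable. For $t<t_c$ we have $r(t,1)>1$, so a smooth compactly supported profile violates \eqref{sep} and is entangled with its mirror image. This completes the proof.

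\section{Conclusion}\label{sec:conclusion}

We have determined how much vacuum entanglement smeared operators of a massive Klein-Gordon field can reveal across a gap of width $D$. If field and momentum are smeared with the same profile, entanglement can be found precisely when $D<t_c/m$, with $0.9<t_c<1$. This proves the separability beyond one Compton wavelength that Ref.~\cite{zych} inferred numerically, and extends it to all dimensions.

With independent profiles, the optimal degree of entanglement is $\kappa_0(mD)^2$ in every dimension. The optimal profiles in one dimension are given by \eqref{optimal}, and the total negativity by \eqref{main2} and \eqref{area}. These formulas hold at all separations, from the conformal regime \eqref{short} to the exponential regime \eqref{long}.

For bounded regions our results give upper bounds, which are approached as the regions grow, but not exact values. We have also not analyzed the symplectic spectrum above one, which does not contribute to the negativity. Finally, the formula of \cite{bcd} was proposed for all massive theories in $1+1$ dimensions. Whether interacting theories need the same correction as the free boson remains open.

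\end{document}
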